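# $U(1)_{T3R}$ Extension of the Standard Model with Two Scalars: Sub-GeV Thermal Dark Matter without a Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a $U(1)_{T3R}$ model in which a vacuum expectation value $V\simeq 8$ GeV generates the first-generation masses and the dark matter mass. A second one, near 10 TeV, generates the second-generation masses. All six light charged fermion masses follow from Yukawa couplings between 0.02 and 0.2. The dark matter has a mass near 0.7 GeV and freezes out by $p$-wave annihilation into a pseudo-Goldstone boson. No resonance is needed, and the relic density itself selects the scale $V$. The muon $g-2$ agrees with experiment without a cancellation. We also show that $g-2$ and rare $\eta$ decays close both remaining windows of the one-scalar model. The new model predicts a 7–9% excess in $\pi^0\to e^+e^-$ and a nucleon cross section near $10^{-40}\,{\rm cm}^2$.

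## 1 Introduction

The Standard Model (SM) contains no dark matter candidate and does not explain why two generations are much lighter than the third. Meson factories and low-threshold detectors can now test whether both problems involve a new scale of a few GeV.

Dutta, Ghosh and Kumar proposed such a scale [1–3]. In their model, the right-handed $u$, $d$, $\mu$ and one neutrino are charged under a gauged $U(1)_{T3R}$. A single scalar with $V\sim1$–10 GeV gives mass to these fermions, to the dark photon $A'$ and to the dark matter. The model needs two coincidences. The $A'$ and dark Higgs contributions to the muon $g-2$ must cancel to better than 1% [4], and the dark Higgs mass must be close to twice the dark matter mass.

The data have since changed. The muon $g-2$ agrees with the lattice-based SM prediction [5,6], and so does $R_{K^{(*)}}$ [7]. BESIII has searched for $\eta\to\pi^0+$invisible [8]. We show below that the one-scalar model does not survive, and that one more scalar restores the low scale while removing both coincidences. The main features are as follows.

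- The symmetry accounts for the masses of $u,d,e,c,s$ and $\mu$, rather than three of them.
- The dark photon becomes heavy, and the sub-GeV mediator is a pseudoscalar $a$ coupled to the first generation.
- The annihilation rate depends only on $V$ and the masses. For sub-GeV dark matter the observed abundance requires $V\simeq7$–8 GeV at our benchmarks.
- The $a$ couples off-diagonally to the two dark states. This removes $s$-wave annihilation at recombination and tree-level pseudoscalar elastic scattering.

Several ingredients are known. We take the dark fermion sector and the UV completion from Ref. [1]. Generation-dependent multiples of the right-handed charges were used by Babu et al. [9], with one flavon and freeze-in dark matter; see also Ref. [10]. Thermal flavon portals appear in Ref. [11], pseudo-Goldstone portals in Ref. [12], and a first-generation pseudoscalar with a GeV-scale decay constant in Ref. [13]. Decays of the $\eta$ were used to constrain light scalars in Refs. [14,15]. Kaon decays give further bounds on light mediators [16], which depend on flavor alignment; our exclusion does not use them. To our knowledge, the two-scale model and the exclusion of the one-scalar windows are new.

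Section 2 defines the model and Sec. 3 discusses constraints. Sections 4 and 5 treat direct detection and the relic density. Section 6 concerns flavor, Sec. 7 lists tests, and Sec. 8 concludes.

## 2 $U(1)_{T3R}$ Model

The gauge group is that of the SM times $U(1)_{T3R}$. The fields in Table 1 are charged. The left-handed doublets, the Higgs doublet $H$ and the third generation, including $\nu_{R3}$, are neutral.

**Table 1.** $U(1)_{T3R}$ charges. Fermions are listed as left-handed Weyl fields.

| field | $u_R^c,\ \nu_{R1}^c$ | $d_R^c,\ e_R^c$ | $c_R^c,\ \nu_{R2}^c$ | $s_R^c,\ \mu_R^c$ | $\eta_L$ | $\eta_R^c$ | $\phi$ | $S$ |
|---|---|---|---|---|---|---|---|---|
| $Q$ | $-2$ | $2$ | $-4$ | $4$ | $1$ | $-1$ | $2$ | $4$ |

Anomalies cancel within each generation. For charges $\mp q$, the five coefficients are proportional to

$$
\begin{aligned}
SU(3)^2Q&:\ q(-1+1), & Y^2Q&:\ q\left(-\tfrac43+\tfrac13+1\right), & YQ^2&:\ q^2(-2+1+1),\\
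Q^3&:\ q^3(-3+3+1-1), & {\rm grav}^2Q&:\ q(-3+3+1-1).
\end{aligned}
$$

All vanish, and the $\eta$ fields form a vector-like pair.

The light charged fermions and the dark fermions obtain masses from

$$
\begin{aligned}
-\mathcal L={}&\frac{\phi^*}{\Lambda_u}\bar Q_L\tilde Hu_R+\frac{\phi}{\Lambda_d}\bar Q_LHd_R+\frac{\phi}{\Lambda_e}\bar L_LHe_R
+\frac{S^*}{\Lambda_c}\bar Q_L\tilde Hc_R+\frac{S}{\Lambda_s}\bar Q_LHs_R+\frac{S}{\Lambda_\mu}\bar L_LH\mu_R\\
&+\frac{\lambda_M}{2}\left(\phi^*\eta_L\eta_L+\phi\,\eta_R^c\eta_R^c\right)+m_D\,\eta_L\eta_R^c+{\rm h.c.}
\end{aligned}\tag{1}
$$

We adopt two assumptions of Ref. [1]. The charged SM fermions are mass eigenstates, which we examine in Sec. 6. The two Majorana couplings are equal, which follows from the dark-sector symmetry

$$
\mathcal C:\quad \eta_L\leftrightarrow\eta_R^c,\quad \phi\to\phi^*,\quad S\to S^*,\quad A'\to-A'.
$$

We take $\lambda_M$ and $m_D$ real. The terms $S^*\nu_{R1}\nu_{R1}$, $S^*\nu_{R2}\nu_{R3}$ and $\nu_{R3}\nu_{R3}$ make all three right-handed neutrinos heavy. We set the $\phi^*\nu_{R1}\nu_{R3}$ coupling to zero, and the neutrinos play no further role.

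The singlet potential is

$$
U=\mu_\phi^2|\phi|^2+\lambda_\phi|\phi|^4+\mu_S^2|S|^2+\lambda_S|S|^4+\lambda_{\phi S}|\phi|^2|S|^2-\kappa\left(S^*\phi^2+{\rm h.c.}\right).\tag{2}
$$

We choose $\langle S\rangle=W\gg\langle\phi\rangle=V$. With $D_\mu\supset ig(Q/2)A'_\mu$, the dark photon has $m_{A'}^2=2g^2(4W^2+V^2)$. It absorbs the phase of $S$, up to an admixture $V/2W$ of the phase of $\phi$. We use $W=10$ TeV and $g=0.5$, so $m_{A'}\simeq14$ TeV. The unbroken gauge symmetry is a $Z_2$ under which only the $\eta$ fields are odd.

Write $\phi=V+(\phi'+ia)/\sqrt2$ and integrate out $S$. Up to a constant,

$$
U=\frac{\lambda}{4}\left[(\sqrt2V+\phi')^2+a^2-2V^2\right]^2+\frac12m_a^2a^2,\qquad m_a^2=4\kappa W,\qquad m_{\phi'}^2=4\lambda V^2,\tag{3}
$$

where $\lambda=\lambda_\phi-\lambda_{\phi S}^2/4\lambda_S$. This is non-negative and vanishes at $\phi'=a=0$. The parameter $\kappa$ softly breaks a global symmetry, so a light $a$ is technically natural. A mass $m_a\simeq0.6$ GeV corresponds to $\kappa\simeq9$ keV.

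The dark mass eigenstates are the Majorana fermions $\eta_{1,2}$, built from $(\eta_L\mp\eta_R^c)/\sqrt2$. Their masses are $m_{1,2}=m_M\mp m_D$ with $m_M=\lambda_MV$, and the splitting is $\delta=2m_D$. The interactions needed below are

$$
\begin{aligned}
-\mathcal L_{\rm int}={}&\frac{m_M}{\sqrt2V}\left[\frac{\phi'}{2}\left(\bar\eta_1\eta_1+\bar\eta_2\eta_2\right)+a\,\bar\eta_1i\gamma_5\eta_2\right]+\frac{m_{\phi'}^2}{2\sqrt2V}\phi'a^2\\
&+\sum_{f=u,d,e}\frac{m_f}{\sqrt2V}\left[\phi'\bar ff+s_f\,a\bar fi\gamma_5f\right],\qquad s_d=s_e=-s_u=1.
\end{aligned}\tag{4}
$$

The state $\eta_1$ is the dark matter. Our benchmarks, derived in Sec. 5, have $m_1=0.70$–0.75 GeV, $\delta=0.15$ GeV, $m_a\simeq0.6$ GeV, $V=7.5$–7.9 GeV and $\lambda=3/4$. At one loop $16\pi^2\,d\lambda/d\ln\mu=20\lambda^2$, which places the Landau pole near 500 TeV, above all the masses in the model.

### 2.1 A UV-completion

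We use the universal seesaw [17], with one vector-like singlet $\chi_f$ of mass $M$ for each light charged fermion. The couplings are $\lambda_{Lf}H\bar f_L\chi_{fR}$ and $\lambda_{Rf}\Phi\bar\chi_{fL}f_R$, conjugated as in Eq. (1). Here $\Phi=\phi$ for the first generation and $\Phi=S$ for the second. Then

$$
m_f=\frac{\lambda_{Lf}\lambda_{Rf}\,v\,\langle\Phi\rangle}{\sqrt2M},\qquad v=246\ {\rm GeV}.\tag{5}
$$

Take a common $M=20$ TeV, $V=7.5$ GeV and $\lambda_{Lf}=\lambda_{Rf}$. The fermion masses at the TeV scale give

| $f$ | $u$ | $d$ | $e$ | $c$ | $s$ | $\mu$ |
|---|---|---|---|---|---|---|
| $m_f$ (MeV) | 1.1 | 2.4 | 0.5 | 530 | 48 | 105 |
| $\lambda_{Lf}$ | 0.13 | 0.19 | 0.09 | 0.08 | 0.023 | 0.035 |

The dark coupling, $\lambda_M\simeq0.10$, lies in the same range. No charged fermion has a Yukawa coupling smaller than that of the $\tau$.

### 2.2 Distinction between the one-scalar and two-scalar models

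With one scalar, the phase of $\phi$ is the longitudinal $A'$. Its effects are controlled by $1/V$ and do not decouple for any $m_{A'}$. With two scalars this phase is a physical particle whose mass is a free parameter. The effects of the $A'$ are then controlled by $1/W$.

This also allows $\phi$ to couple to the electron, which Ref. [1] avoided because of atomic parity violation. Both $\phi'$ and $a$ conserve parity. The muon must couple to $S$, since a coupling to $\phi$ would give $\delta a_\mu$ of order $-10^{-7}$.

## 3 Constraints on the parameter space

### 3.1 The one-scalar model

The one-loop correction to the muon magnetic moment is [1,4]

$$
\delta a_\mu=\frac{m_\mu^2}{16\pi^2V^2}\left(C_{\phi'}-C_{A'}\right),\tag{6}
$$

$$
C_{\phi'}=\int_0^1\frac{(1-x)^2(1+x)\,dx}{(1-x)^2+xr_{\phi'}^2},\qquad
C_{A'}=\frac12+\int_0^1\frac{x(1-x)^2r_{A'}^2\,dx}{x^2+(1-x)r_{A'}^2},
$$

with $r_X=m_X/m_\mu$. In this form it is clear that $C_{A'}$ increases from $1/2$ to $2/3$ and that $C_{\phi'}$ decreases. For $r<2$,

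$$
C_{\phi'}(r)=\frac32-r^2+r^2(r^2-3)\ln r-r(1-r^2)\sqrt{4-r^2}\,\arccos\frac r2 .
$$

The current result is $a_\mu^{\rm exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}$ [5,6]. As in Refs. [1,4], we assume that heavy states do not cancel Eq. (6). For $V\le10$ GeV the prefactor is at least $7.07\times10^{-7}$, so $|C_{\phi'}-C_{A'}|<0.005$. This range also covers the older data-driven SM value. Since $C_{\phi'}(0.64)=0.673$ and $C_{\phi'}(1.02)=0.493$, we need

$$
67\ {\rm MeV}<m_{\phi'}<108\ {\rm MeV}.\tag{7}
$$

Reference [4] leaves two windows open.

- *Visible $A'$, with $56<m_{A'}<200$ MeV.* Here $C_{A'}>C_{A'}(0.53)=0.569$, while $C_{\phi'}(0.85)=0.562$. Hence $m_{\phi'}<90$ MeV and $\phi'\to A'A'$ is closed. The $\phi'$ decays invisibly, or to $\gamma\gamma$ with $c\tau\lesssim1$ cm.
- *Invisible $A'$, with $m_{A'}\lesssim30$ MeV.* Here $\phi'\to A'A'$ is open at tree level, so the $\phi'$ is invisible.

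In both windows the $\phi'$ is produced in decays of the $\eta$ meson, which we denote by $\eta^0$. The leading chiral Lagrangian contains $\Delta\,\pi^0\eta_8/\sqrt3$, where

$$
\Delta=B_0(m_d-m_u)=m_{K^0}^2-m_{K^+}^2+m_{\pi^+}^2-m_{\pi^0}^2=5.2\times10^{-3}\ {\rm GeV}^2 .
$$

Both quark masses scale as $1+\phi'/\sqrt2V$, so the amplitude for $\eta^0\to\pi^0\phi'$ is $\Delta/\sqrt6V$. In the range (7) the decay momentum is $p\ge0.245$ GeV, and

$$
\Gamma(\eta^0\to\pi^0\phi')=\frac{\Delta^2p}{48\pi V^2m_{\eta^0}^2}\ \ge\ 1.4\ {\rm eV}\left(\frac{10\ {\rm GeV}}{V}\right)^2.\tag{8}
$$

Both $\eta$–$\eta'$ mixing and the violation of Dashen's theorem increase this rate.

BESIII bounds the invisible branching fraction by $5.5\times10^{-5}$ or better for scalar masses below 400 MeV [8]. This corresponds to $0.072$ eV. For the photon mode, A2 measures $d\Gamma/dm_{\gamma\gamma}^2=3.68\pm1.16\ {\rm eV/GeV}^2$ in the bin $m_{\gamma\gamma}^2<0.011\ {\rm GeV}^2$ [18]. Attributing the whole bin to the $\phi'$, with the acceptance of the continuum, allows $0.066$ eV at $2\sigma$.

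The data therefore allow at most $0.14$ eV for any mixture of the two modes. Equation (8) is ten times larger at $V=10$ GeV and grows as $V$ is lowered. Both windows are excluded.

### 3.2 The two-scalar model

- *Magnetic moments.* The muon couples to $a$ with strength $m_\mu V/2\sqrt2W^2\simeq3\times10^{-9}$, which is negligible. The $A'$ term is Eq. (6) with $V\to W$ and $C_{A'}=2/3$, giving $\delta a_\mu=-5\times10^{-13}$. For the electron, $a$ exchange gives $-3\times10^{-16}$ at one loop. We estimate the two-loop term induced by meson mixing to be below $10^{-13}$.

- *Meson decays.* The decays $K\to\pi a$, $\eta^0\to\pi^0a$ and $\eta^0\to\pi^0\phi'$ are closed. The relation $\langle0|m_u\bar ui\gamma_5u-m_d\bar di\gamma_5d|\pi^0\rangle=F_\pi m_\pi^2$ fixes the $a$–$\pi^0$ mixing angle,
$$
\theta=\frac{F_\pi}{\sqrt2V}\,\frac{m_\pi^2}{m_a^2-m_\pi^2}\simeq5\times10^{-4},\qquad F_\pi=92.2\ {\rm MeV}.\tag{9}
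$$
Mixing with $\eta^0$ is of order $10^{-3}$. Branching fractions of heavier mesons into $a$ are thus of order $10^{-6}$ or less.

- *The decay $\pi^0\to e^+e^-$.* This is the strongest laboratory constraint. The rate is proportional to $|\mathcal A|^2$, and the SM gives $\mathcal A=10.11-17.52i$ and ${\rm Br}=6.25(3)\times10^{-8}$ [19]. Of this amplitude, $Z$ exchange contributes $-0.052$. That term is equivalent to exchange of a massless Goldstone boson with couplings $s_fm_f/v$. The $a$ has the same pattern of signs, so
$$
\delta\mathcal A=-0.052\,\frac{v^2}{2V^2}\,\frac{m_\pi^2}{m_\pi^2-m_a^2}=\frac{28.7\ {\rm GeV}^4}{V^2(m_a^2-m_\pi^2)}.\tag{10}
$$
The measurements, corrected for radiation, are $6.85(35)\times10^{-8}$ from KTeV and the preliminary $6.22(39)\times10^{-8}$ from NA62 [19,20]. The $2\sigma$ upper end of the lower value requires $\delta\mathcal A<2.2$, or
$$
V^2(m_a^2-m_\pi^2)>13\ {\rm GeV}^4.\tag{11}
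$$
Our benchmarks have $17.8$ and $21.4\ {\rm GeV}^4$.

- *Beam dumps and $e^+e^-$ colliders.* The width $\Gamma(a\to e^+e^-)=m_e^2m_a/16\pi V^2\simeq5\times10^{-11}$ GeV implies $c\tau_a\lesssim4\ \mu$m. The $a$ therefore cannot reach a displaced detector. Its electron coupling, $5\times10^{-5}$, gives the production rate of a dark photon with kinetic mixing near $10^{-4}$. This is several times below the BaBar limit [21].

- *High-energy colliders.* The $A'$ generates $qq\mu\mu$ contact terms with coefficient $1/4W^2$. In the usual normalization $4\pi/\Lambda^2$ this is $\Lambda=71$ TeV, compared with LHC limits of up to 36 TeV [22]. The same suppression makes atomic parity violation negligible. A portal $\lambda_{H\phi}|H|^2|\phi|^2$ gives $\Gamma(h\to aa,\phi'\phi')=\lambda_{H\phi}^2v^2/16\pi m_h$. This is below 1% of the Higgs width for $\lambda_{H\phi}<2\times10^{-3}$, and $\chi_f$ loops generate only a few times $10^{-4}$.

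- *Cosmology and astrophysics.* All new particles except $\eta_1$ decay long before nucleosynthesis, so $N_{\rm eff}$ is unchanged. They are too heavy to affect stellar cooling. The $\kappa$ term attaches one domain wall to each $S$ string. We assume reheating above $W$, in which case this network collapses [23].

## 4 Direct detection

Exchange of $a$ converts $\eta_1$ to $\eta_2$, which is kinematically impossible in the halo. Elastic scattering proceeds through $\phi'$. Its nucleon coupling is $\sigma_{\pi N}/\sqrt2V$, where $\sigma_{\pi N}=\langle N|m_u\bar uu+m_d\bar dd|N\rangle\simeq59$ MeV [24]. With $\mu_{\eta N}$ the reduced mass,

$$
\sigma_{SI}=\frac{\mu_{\eta N}^2m_M^2\sigma_{\pi N}^2}{4\pi V^4m_{\phi'}^4}=\frac{\mu_{\eta N}^2m_M^2\sigma_{\pi N}^2}{64\pi\lambda^2V^8}.\tag{12}
$$

Two-$a$ exchange corrects the amplitude at relative order $\lambda/8\pi^2\simeq1\%$. The benchmarks give $\sigma_{SI}=(0.9$–$1.2)\times10^{-40}\ {\rm cm}^2$.

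At these masses argon and xenon recoils carry less than 0.2 keV, so the limits rely on the Migdal effect and on ionization fluctuations [25]. DarkSide-50 reaches about $6\times10^{-38}\ {\rm cm}^2$ at 0.4 GeV. At 0.70–0.75 GeV we take the limit to be of order $10^{-39}\ {\rm cm}^2$. This is an approximate value rather than a tabulated one, and we have not recast the data. The limits strengthen rapidly toward 1 GeV, where recent analyses are most sensitive [26], so we keep $m_1$ well below that mass.

## 5 Relic density

The dominant process is $\eta_1(p_1)\eta_1(p_2)\to a(k_1)a(k_2)$. It proceeds by $\eta_2$ exchange in the $t$ and $u$ channels and by $\phi'$ exchange in the $s$ channel. From Eq. (4), using $\gamma_5(p\!\!\!/_1-k\!\!\!/+m_2)\gamma_5\,u=(k\!\!\!/+\delta)u$,

$$
\mathcal M=\frac{m_M^2}{2V^2}\,\bar v(p_2)\left[\frac{k\!\!\!/_1+\delta}{t-m_2^2}+\frac{k\!\!\!/_2+\delta}{u-m_2^2}+\frac{R}{m_M}\right]u(p_1),\qquad R=\frac{m_{\phi'}^2}{m_{\phi'}^2-s}.\tag{13}
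$$

The $\phi'$ term does not decouple, because the cubic coupling grows as $m_{\phi'}^2$. As a check, take $m_a=0$ and $k_i\to0$. The bracket becomes $2\delta/(m_1^2-m_2^2)+1/m_M=0$, as required for a Goldstone boson.

In the center-of-mass frame let $\mathbf p$ and $\mathbf k$ be the initial and final momenta, and define

$$
D=m_1^2+m_2^2-m_a^2,\qquad k^2=m_1^2-m_a^2 .
$$

To first order in $\mathbf p$ the two denominators are $-D\pm2\,\mathbf p\cdot\mathbf k$. In terms of two-component spinors $\zeta_{1,2}$,

$$
\bar vu=-2\zeta_2^\dagger\,\boldsymbol\sigma\cdot\mathbf p\,\zeta_1,\qquad
\bar vk\!\!\!/_1u=-\bar vk\!\!\!/_2u=-2m_1\zeta_2^\dagger\,\boldsymbol\sigma\cdot\mathbf k\,\zeta_1 .
$$

The terms of zeroth order in $\mathbf p$ cancel, leaving

$$
\mathcal M=-\frac{1}{V^2}\,\zeta_2^\dagger\,\boldsymbol\sigma\cdot\left[c_1\mathbf p-c_2\,\hat{\mathbf k}(\hat{\mathbf k}\cdot\mathbf p)\right]\zeta_1,\qquad
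c_1=m_MR-\frac{2\delta m_M^2}{D},\qquad c_2=\frac{4m_1m_M^2k^2}{D^2}.\tag{14}
$$

Averaging over spins and angles gives

$$
\overline{|\mathcal M|^2}=\frac{\mathbf p^2}{6V^4}\left[2c_1^2+(c_1-c_2)^2\right].
$$

For identical final particles, $\sigma v_{\rm rel}=(k/m_1)\overline{|\mathcal M|^2}/64\pi m_1^2$. We insert $\mathbf p^2=m_1^2v_{\rm rel}^2/4$ and $\langle v_{\rm rel}^2\rangle=6/x$, with $x=m_1/T$, and obtain

$$
\langle\sigma v_{\rm rel}\rangle=\frac{\sigma_0}{x},\qquad \sigma_0=\frac{N}{256\pi V^4},\qquad N=\frac{k}{m_1}\left[2c_1^2+(c_1-c_2)^2\right].\tag{15}
$$

The standard $p$-wave freeze-out solution is [27]

$$
\Omega h^2=\frac{2.14\times10^9\,x_f^2\ {\rm GeV}^{-1}}{\sqrt{g_*}\,M_{Pl}\,\sigma_0},\qquad x_f=\ln A-\frac32\ln\ln A,\qquad A=\frac{0.152\,M_{Pl}m_1\sigma_0}{\sqrt{g_*}}.
$$

We set $M_{Pl}=1.22\times10^{19}$ GeV, $g_*=13$ and $\Omega h^2=0.12$ [28]. For $m_1=0.70$–0.75 GeV this gives $x_f=20.0$ and $\sigma_0=1.62\times10^{-7}\ {\rm GeV}^{-2}$. Therefore

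$$
\boxed{\,V=9.4\ {\rm GeV}\left(\frac{N}{{\rm GeV}^2}\right)^{1/4}}\tag{16}
$$

Away from the threshold $m_a=m_1$, $N$ is of order $m_1^2$. Dark matter just below 1 GeV thus has the observed abundance when $V$ lies in the range proposed in Ref. [1]. Since $R\simeq1.01$, no propagator is near a pole. Table 2 gives two solutions.

**Table 2.** Benchmarks with $\Omega h^2=0.12$ and $\lambda=3/4$. Masses, $c_{1,2}$ and $V$ are in GeV, and $N$ is in GeV$^2$.

| | $m_1$ | $m_2$ | $m_a$ | $c_1$ | $c_2$ | $N$ | $V$ | $m_{\phi'}$ | $\sigma_{SI}$ (cm$^2$) | ${\rm Br}(\pi^0\to e^+e^-)$ |
|---|---|---|---|---|---|---|---|---|---|---|
| BM1 | 0.70 | 0.85 | 0.58 | 0.578 | 0.337 | 0.407 | 7.5 | 13.0 | $1.2\times10^{-40}$ | $6.8\times10^{-8}$ |
| BM2 | 0.75 | 0.90 | 0.60 | 0.633 | 0.403 | 0.513 | 7.9 | 13.7 | $0.9\times10^{-40}$ | $6.7\times10^{-8}$ |

We now check the assumptions behind Eq. (16), quoting numbers for BM1.

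- *Equilibrium of $a$.* Its width is at least $5\times10^{-11}$ GeV, while the Hubble rate at freeze-out is $6\times10^{-22}$ GeV.

- *The excited state.* Because $\delta>m_\pi$, it decays through the mixing (9):
$$
\Gamma(\eta_2\to\eta_1\pi^0)=\frac{m_M^2\theta^2}{2V^2}\,\frac{p_\pi(\delta^2-m_\pi^2)}{8\pi m_2^2}\simeq2\times10^{-14}\ {\rm GeV},
$$
where $p_\pi=59$ MeV. No $\eta_2$ survives. At freeze-out $n_2/n_1=(m_2/m_1)^{3/2}e^{-\delta/T}\simeq0.02$, so coannihilation changes $\Omega$ by less than 5%.

- *Kinetic equilibrium.* The inverse decay $\eta_1\pi^0\to\eta_2$ has the rate $\Gamma\,n_2/n_1$. At $x=60$ this still exceeds the Hubble rate by $10^3$. By then about 90% of the integral $\int_{x_f}^\infty dx/x^3$ that determines $\Omega$ has accumulated.

- *The CMB.* An $s$-wave pair of $\eta_1$ has $J^P=0^-$ and is even under $\mathcal C$. Parity forbids $aa$ and $\phi'$ as final or intermediate states, and $\mathcal C$ forbids a single $a$ or $A'$. The first-generation couplings break $\mathcal C$, but they affect the dark vertices only through loops. Annihilation is therefore $p$-wave and negligible at recombination. In the halo today $\sigma v_{\rm rel}\simeq3\times10^{-31}\ {\rm cm^3/s}$.

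We estimate that the velocity expansion and the freeze-out approximation are accurate to about 30% in $\Omega$. Since $\Omega\propto V^4$, this shifts $V$ by about 7%. Both benchmarks satisfy Eq. (11) throughout that range, and $\sigma_{SI}$ changes by less than a factor of two.

Equations (11) and (16), together with $m_a<m_1$, require $m_1\gtrsim0.6$ GeV. Direct detection disfavors masses near or above 1 GeV. The dark matter mass is thus confined to a sub-GeV interval.

## 6 Flavor physics

Since $R_{K^{(*)}}$ agrees with the SM [7], we omit the additional $b$–$s$ couplings of Ref. [1]. It remains to ask how accurately the charged fermions must be mass eigenstates. A misalignment adds

$$
-\mathcal L\supset\epsilon_i\,\frac{m_d}{\sqrt2V}(\phi'+ia)\,\bar d_{Li}d_R+{\rm h.c.},\qquad i=s,b,
$$

with similar terms for up-type quarks and leptons.

The coupling $\epsilon_s$ mixes $a$ with $K^0$. With $f_K=156$ MeV, the mixing element and the resulting $K^0$–$\bar K^0$ amplitude are

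$$
\mu_{aK}^2=\frac{|\epsilon_s|\,m_d\,f_Km_K^2}{2\sqrt2V(m_s+m_d)},\qquad
|M_{12}|=\frac{\mu_{aK}^4}{2m_K(m_a^2-m_K^2)}\simeq9\times10^{-8}|\epsilon_s|^2\ {\rm GeV}.
$$

For any phase, the contribution to $\epsilon_K$ is below 20% if $|\epsilon_s|<5\times10^{-6}$.

The amplitude for $B\to\pi a$ is $|\epsilon_b|(m_d/m_b)f_0m_B^2/2\sqrt2V$, with $f_0\simeq0.27$. It gives ${\rm Br}\simeq1.4\times10^3|\epsilon_b|^2$. Even if every $a$ decayed to electrons, the bound ${\rm Br}(B^+\to\pi^+e^+e^-)<8\times10^{-8}$ [29] would be met for $|\epsilon_b|<7\times10^{-6}$. The corresponding charm and lepton bounds are weaker. Alignment to $5\times10^{-6}$ is therefore sufficient.

No symmetry of the model enforces this. The running of the down Yukawa matrix generates

$$
|\epsilon_i|\simeq\frac{3y_t^2|V_{ti}V_{td}|}{16\pi^2}\ln\frac{M}{m_t},
$$

which is about $2\times10^{-5}$ for $i=s$ and $5\times10^{-4}$ for $i=b$. Alignment must be imposed on the low-energy couplings, and it is a tuning. The one-scalar model needs a stronger tuning of the same kind, because there $K\to\pi A'$ is open, with ${\rm Br}\sim10^8|\epsilon_s|^2$.

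## 7 Detection prediction

**Low-energy experiments.** The benchmarks raise ${\rm Br}(\pi^0\to e^+e^-)$ by 7–9% above the SM value. The sign is fixed by the charges, and the size is fixed by the masses through Eqs. (10) and (16). A 2% measurement would test both points. The $a$ would also appear as a narrow prompt resonance near 0.6 GeV in $e^+e^-$ and $3\pi$.

**Dark matter experiments.** The cross section (12) cannot be made much smaller without lowering the Landau pole of $\lambda$ toward the heavy masses. DarkSide-20k projects a sensitivity below $10^{-42}\ {\rm cm}^2$ for masses above 0.8 GeV [30]. This covers the upper part of the allowed interval, and a modest extension in mass would reach the benchmarks.

## 8 Conclusion

The muon $g-2$ and $\eta^0\to\pi^0\phi'$ exclude both windows of the one-scalar $U(1)_{T3R}$ model, by an order of magnitude in rate. Adding a scalar of twice the charge restores its central idea, that one scale below 10 GeV sets both light fermion masses and the dark matter mass. The extended model accounts for six charged fermion masses, needs no cancellation in $g-2$, and obtains the thermal abundance without a resonance. The abundance fixes $V\simeq8$ GeV for dark matter near 0.7 GeV.

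Like the original model, it assumes flavor alignment and does not protect the scalar masses from heavy thresholds. It has no sub-GeV vector mediator and does not address the MiniBooNE excess. Our comparison with direct detection is accurate only to an order of magnitude. Improved data on $\pi^0\to e^+e^-$ and the next argon experiments can test the model.
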